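# Antipodes on Woronowicz enveloping algebras, and quantum groups at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez and Majid proved that the enveloping algebra $U(\mathfrak g_\Gamma)$ of a bicovariant calculus $\Gamma$ on a coquasitriangular Hopf algebra is a braided bialgebra. We determine when it is a braided Hopf algebra in three settings: the cotriangular case, the semisimple case, and all sufficiently large calculi on $\mathcal O_q(G)$ at a root of unity. In each, the only obstruction is an inner direct summand of $\Gamma$. We show that this criterion fails in general. We also prove, in every Dynkin type, that the small quantum group and Lusztig's quantum group are themselves of the form $U(\mathfrak g_\Gamma)$.

## 1. Known and new results

Let $(A,\mathbf r)$ be a coquasitriangular Hopf algebra over a field $\Bbbk$. A *calculus* means a finite-dimensional bicovariant first order differential calculus $(\Gamma,d)$ on $A$ [W]. Let $\mathfrak g=\mathfrak g_\Gamma\subset A^\circ$ be its quantum Lie algebra, and put $L=\Bbbk1\oplus\mathfrak g$. Write $h\triangleright x=h_{(1)}xSh_{(2)}$, and let a superscript $+$ denote the kernel of the counit. The enveloping algebra is

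$$U=U(L)=T(L)\big/\big(x\otimes y-(x_{(1)}\triangleright y)\otimes x_{(2)},\ \ 1_L-1\big).\tag{1}$$

This is the algebra $U(\mathfrak g_\Gamma)$ generated by $\mathfrak g$ with Woronowicz's relations $xy-m\sigma(x\otimes y)=[x,y]$. Let $\iota:L\to U$ and $\pi:U\to A^\circ$ be the canonical maps.

### What was known

The main theorem of Gomez and Majid [GM, Theorem 4.8] says that $U$ is a bialgebra in the braided category of $A$-comodules. It also says that $U$ is a quadratic bialgebra if $da=a\theta-\theta a$ for a biinvariant form $\theta$.

They call the existence of an antipode "more problematic" and settle two extreme cases. There is none for a nonzero inner calculus as above. There is one when $\mathfrak g$ consists of braided-primitive elements [GM, §4.3]; see also [ALP, Proposition 5.4] for the triangular setting.

Later work obtains Hopf algebras from the quadratic bialgebras by a further operation:

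- Majid [M2, Theorem 4.5] maps them to the transmutation of $A$.
- Farinati and García [FG] invert a quantum determinant in the related FRT bialgebras.
- At roots of unity, Cooke and Laugwitz [CL] present the small reflection equation algebras of type A by adding relations of higher degree; see also [S].

To my knowledge, no criterion for an antipode on $U$ itself was known, nor any nonzero calculus with an antipode on $\mathcal O_q(G)$ for $G$ simple and $q^2\ne1$.

### What is new

An *inner summand* of $\Gamma$ is a nonzero Hopf bimodule direct summand $\Gamma'$ such that the component of $d$ in $\Gamma'$ is $a\mapsto a\theta-\theta a$ for a biinvariant $\theta\in\Gamma'$. Let $B=L^*$ be the algebra dual to the Gomez–Majid coalgebra $L$.

**Theorem 1.**

(a) If $U$ has an antipode, then $\Gamma$ has no inner summand.

(b) Suppose that $\mathbf r$ is cotriangular, or that $\mathfrak g$ is a semisimple $A^\circ$-module. Then the following are equivalent: $U$ has an antipode; $\Gamma$ has no inner summand; $B^+$ is nilpotent.

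(c) The converse of (a) fails for a calculus on $u_q(\mathfrak{sl}_2)^*$.

The semisimplicity hypothesis holds for every calculus if $A$ is cosemisimple and $A^\circ$ separates $A$.

Now let $\Bbbk=\mathbb C$, and let $G$ be simple and simply connected, with Lie algebra $\mathfrak s$. Let $q$ have odd order $\ell\ge3$, where $\ell$ is prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$. Let $H$ be Lusztig's divided power algebra with $K_i^\ell=1$, and let $u\subset H$ be the small quantum group. Put $Y_i=F_iK_i$ and

$$L^{\rm sm}=\mathbb C1+\sum_i\big(H\triangleright E_i+H\triangleright Y_i\big),$$

$$L^{\rm Lu}=\mathbb C1+\sum_i\sum_{n=1}^{\ell}\big(H\triangleright E_i^{(n)}+H\triangleright (F_i^{(n)}K_i^n)\big).$$

**Theorem 2.** These spaces are finite-dimensional and define calculi on $\mathcal O_q(G)$. The map $\pi$ gives isomorphisms of braided Hopf algebras

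$$U(L^{\rm sm})\cong\underline u,\qquad U(L^{\rm Lu})\cong\underline H,$$

where $\underline u$ and $\underline H$ are the algebras $u$ and $H$ with Majid's transmuted coproducts.

No quotient or localization is needed. Woronowicz's quadratic-linear relations alone force $K_i^\ell=1$ and the nilpotency of all root vectors.

**Theorem 3.** Let $\Gamma$ be any calculus on $\mathcal O_q(G)$ such that $\mathfrak g$ contains all $E_i$ and $Y_i$.

(a) If $L\subset u$, then $U\cong u\otimes\operatorname{Sym}\big(\mathfrak g/(u^+\triangleright\mathfrak g)\big)$ as algebras. If $L^{\rm Lu}\subset L\subset H$, then $U\cong H\otimes\operatorname{Sym}\big(\mathfrak g/(H^+\triangleright\mathfrak g)\big)$ as algebras.

(b) With no further assumption on $L$, the bialgebra $U$ has an antipode if and only if $\Gamma$ has no inner summand.

Every calculus on $\mathcal O_q(G)$ is a quotient of one covered by (b), since we may add $L^{\rm sm}$ to $L$. I do not know whether (b) holds without the hypothesis on $\mathfrak g$. For arbitrary $A$, the only necessary and sufficient condition I obtain is Lemma 4.

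## 2. The antipode in general

We use the conventions of [GM, §4]. The space $B=A/L^\perp$ is a left $A$-module, and a left $A$-comodule under

$$\rho(a)=a_{(1)}Sa_{(3)}\otimes a_{(2)}=a^{(-1)}\otimes a^{(0)}.$$

The crossed module $B^+$ is the space of right-invariant forms of $\Gamma$. The action $b\triangleleft h=\langle b^{(-1)},h\rangle b^{(0)}$ of $A^\circ$ is the transpose of $\triangleright$.

By [GM, Proposition 4.7 and its proof], the transmuted product

$$a\bullet b=a_{(1)}\big(b\triangleleft\mathbf r(-,Sa_{(2)})\big)=b_{(2)}\big(a\triangleleft\mathbf r(b_{(1)},-)\big)\tag{2}$$

descends to $B$ and makes it a comodule algebra. This is the algebra structure of $B$, and its transpose is the coproduct $\underline\Delta$ of $L$. Thus the convolution algebra $\operatorname{Hom}(L,U)$ is $B\otimes U$.

Suppose $z\in B$ is invariant under all the functionals $\mathbf r(a,-)$ and $\mathbf r(-,a)$. This holds, for example, if $z$ is coinvariant. Then (2) gives

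$$a\bullet z=az=z\bullet a\qquad(a\in A).\tag{3}$$

In particular, $z$ is central.

**Lemma 4.** $U$ has an antipode if and only if $\iota$ is invertible in $B\otimes U$.

*Proof.* Necessity is clear. Suppose $\iota$ is invertible. The colinear maps $L\to U$ form the equalizer of two algebra maps $\operatorname{Hom}(L,U)\to\operatorname{Hom}(L,U\otimes A)$. Hence $\iota^{-1}$ is colinear.

Let $\Psi$ be the braiding of comodules. Extend $\iota^{-1}$ to an algebra map $S'$ from $T(L)$ to $U$ with the product $m\Psi$.

If $f,g$ are convolution invertible morphisms from coalgebras to $U$, then $m(f\otimes g)=(f\otimes\varepsilon)*(\varepsilon\otimes g)$ has inverse

$$(\varepsilon\otimes g^{-1})*(f^{-1}\otimes\varepsilon)=m\Psi(f^{-1}\otimes g^{-1}).$$

By induction on the degree, $S'$ is the convolution inverse of the projection $P:T(L)\to U$.

The map $\Upsilon(x\otimes y)=(x_{(1)}\triangleright y)\otimes x_{(2)}$ is a coalgebra endomorphism of the braided tensor square of $L$ [GM, Theorems 3.3 and 4.8]. Since $P\Upsilon=P$, uniqueness of inverses gives $S'\Upsilon=S'$. Also $S'(1_L)=1$. So $S'$ descends to an antipode of $U$. ∎

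**Lemma 5.** (i) $\Gamma$ has an inner summand if and only if $B$ has a coinvariant idempotent other than $0$ and $1$.

(ii) If $e\in B$ is a central idempotent and $Be$ is a subcomodule, then $e$ is coinvariant.

*Proof.* (i) Pass to right-invariant forms. An inner summand amounts to a nonzero crossed module projector $P$ of $B^+$, with a coinvariant $\theta\in\operatorname{im}P$ such that $P(\bar a)=a\theta$ for $a\in A^+$. By (3), $\theta\bullet\theta=P\theta=\theta$.

Conversely, let $e\neq0,1$ be a coinvariant idempotent. One of $e$ and $1-e$ lies in $B^+$. By (3), multiplication by it is such a projector.

(ii) Put $J=Be$. Using the antipode of $A$, we have $A\otimes J=(A\otimes1)\rho(J)$. So $\rho(e)$ is a right unit of the algebra $A\otimes J$, whose unit is $1\otimes e$. ∎

**Proof of Theorem 1(a).** If $\Gamma$ has an inner summand, there is a coinvariant idempotent $z\ne1$ with $\varepsilon(z)=1$. As a functional on $L$ it satisfies $z(1)=1$ and

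$$z(x_{(1)}\triangleright y)\,z(x_{(2)})=z(x)z(y).$$

So it extends to a character of $U$. An antipode would make $z$ invertible in $B$, which is impossible. ∎

Write $B/\operatorname{rad}B=\Bbbk\times B_1$, where the first projection is $\varepsilon$. Lift $(1,0)$ to an idempotent $e\in B$ and put $\mathfrak p=BeB$. Then

$$\mathfrak p+B^+=B,\qquad \mathfrak p\cap B^+\subset\operatorname{rad}B.$$

**Lemma 6.** The ideal $\mathfrak p$ is $A^\circ$-stable.

*Proof.* For a finite-dimensional $A$-module $V$ and a $B$-module $M$, let $B$ act on $V\otimes M$ through $\rho$. The antipode of $A$ is bijective, so the functor $V\otimes-$ has exact adjoints on both sides, given by the two duals of $V$. In particular it preserves projectives.

The module $P=Be$ is the projective cover of $\Bbbk$. The projective module $V\otimes P$ surjects onto $V\otimes\Bbbk=\Bbbk^{\oplus\dim V}$. Comparing dimensions gives $V\otimes P\cong P^{\oplus\dim V}$.

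Take $M=B/\mathfrak p$, so that $\operatorname{Hom}_B(P,M)=0$. Then

$$\operatorname{Hom}_B(P,V\otimes M)=\operatorname{Hom}_B(V^*\otimes P,M)=0.$$

So $\mathfrak p$ annihilates $V\otimes M$. Applying this to the vectors $v\otimes\bar1$ gives $\mathfrak p\triangleleft h\subset\mathfrak p$ for every matrix coefficient $h$ of $V$. These coefficients span $A^\circ$. ∎

**Proof of Theorem 1(b).** We first find an ideal $\mathfrak q\subset\mathfrak p$ with $\mathfrak q+B^+=B$ and $\mathfrak qB^+=B^+\mathfrak q$.

In the cotriangular case, $B$ is commutative for the comodule braiding [GM, proof of Proposition 4.7]. Thus

$$a\bullet b=b^{(0)}\bullet\big(a\triangleleft\mathbf r(b^{(-1)},-)\big)=\big(b\triangleleft\mathbf r(-,a^{(-1)})\big)\bullet a^{(0)}.$$

Since $B^+$ is a subcomodule, Lemma 6 shows that $\mathfrak q=\mathfrak p$ works.

In the semisimple case, the $A^\circ$-linear surjection $\varepsilon:\mathfrak p\to\Bbbk$ splits. So there is an invariant $z\in\mathfrak p$ with $\varepsilon(z)=1$. It is central by (3), and $\mathfrak q=Bz$ works.

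For large $n$, the comaximal ideals $\mathfrak q^n$ and $(B^+)^n$ annihilate each other. Hence $(B^+)^n=B\theta$ for a central idempotent $\theta\ne1$. It is coinvariant by Lemma 5(ii). If $\Gamma$ has no inner summand, then $\theta=0$, so $B^+$ is nilpotent.

If $B^+$ is nilpotent, then $\iota\in1\otimes1+B^+\otimes U$ is invertible, and Lemma 4 gives an antipode. The remaining implication is (a). ∎

## 3. Sections of $\pi$

Let $\mathcal H$ be a Hopf algebra. Call a subspace $L\subset\mathcal H$ *admissible* if

$$1\in L,\qquad \Delta L\subset\mathcal H\otimes L,\qquad \mathcal H\triangleright L\subset L.$$

Put $\mathfrak g=L\cap\mathcal H^+$ and define $U=U(L)$ by (1). The identity

$$\Delta(h\triangleright x)=h_{(1)}x_{(1)}Sh_{(3)}\otimes h_{(2)}\triangleright x_{(2)}\tag{4}$$

shows that the $\triangleright$-submodule generated by a left coideal is again a left coideal.

It also shows that $L$ is a Yetter–Drinfeld module with braiding $\Upsilon$. Therefore $U$ is an algebra in Yetter–Drinfeld modules, and $\iota,\pi$ are linear and colinear. Write the coaction as $\delta(a)=a_{(-1)}\otimes a_{(0)}$. Then

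$$ab=(a_{(-1)}\triangleright b)\,a_{(0)}\qquad(a,b\in U).\tag{5}$$

Indeed, this holds on generators and extends multiplicatively, first in $b$ and then in $a$. In particular, **$\delta$-coinvariant elements of $U$ are central**.

**Lemma 7.** Let $D\subset\mathcal H$ be a Hopf subalgebra and $s:D\to U$ a colinear algebra map.

(i) For $h\in D$ and $b\in U$ we have $h\triangleright b=s(h_{(1)})\,b\,s(Sh_{(2)})$.

(ii) Suppose $L\subset D$, and put $p(x)=s(Sx_{(1)})\,\iota(x_{(2)})$ for $x\in L$. Then $p$ has central values, $p(1)=1$, and

$$\iota(x)=s(x_{(1)})\,p(x_{(2)}),\qquad p(h\triangleright x)=\varepsilon(h)p(x)\quad(h\in D).$$

(iii) If moreover $D^+\triangleright\mathfrak g=\mathfrak g$, then $s$ is surjective.

*Proof.* Part (i) follows from (5) with $a=s(h)$.

Part (ii) uses the projection from the fundamental theorem of Hopf modules. We have

$$\delta p(x)=S(x_{(2)})x_{(3)}\otimes s(Sx_{(1)})\iota(x_{(4)})=1\otimes p(x),$$

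so $p(x)$ is central. The formula for $\iota(x)$ is immediate. By (4) and (i),

$$p(h\triangleright x)=s(S^2h_{(2)})\,p(x)\,s(Sh_{(1)})=\varepsilon(h)p(x).$$

In (iii) we get $p(\mathfrak g)=0$, so $\iota=s|_L$. ∎

## 4. Proof of Theorem 2

### 4.1. Standard facts

Let $A=\mathcal O_q(G)$, the algebra of matrix coefficients of finite-dimensional weight modules of $H$. We use the following facts from [L1], [L2], [DL], [BG, III.7] and [J].

**(F1)** $H$ is generated by $K_i,E_i,F_i,E_i^{(\ell)},F_i^{(\ell)}$. It is pointed, and its grouplikes lie in $u$. With $q_i=q^{(\alpha_i,\alpha_i)/2}$, which has order $\ell$,

$$\Delta E_i^{(n)}=\sum_{a+b=n}q_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)},\qquad \Delta F_i^{(n)}=\sum_{a+b=n}q_i^{-ab}F_i^{(a)}\otimes K_i^{-a}F_i^{(b)}.$$

**(F2)** The algebra $u$ has a triangular decomposition, whose middle factor has basis $\prod_i K_i^{b_i}$ with $0\le b_i<\ell$. Let $u_i\subset H_i$ be the rank one Hopf subalgebras. Then $u_i$ is presented by the relations of $U_{q_i}(\mathfrak{sl}_2)$ together with $E_i^\ell=F_i^\ell=0$ and $K_i^\ell=1$. It has basis $Y_i^aK_i^{2b}E_i^c$ with $0\le a,b,c<\ell$.

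**(F3)** We have $H\triangleright u\subset u$ and $H_i\triangleright u_i\subset u_i$. The quantum Frobenius $\mathrm{Fr}:H\to\mathsf U(\mathfrak s)$ is a surjective Hopf map with kernel $Hu^+=u^+H$. It sends $E_i^{(\ell)},F_i^{(\ell)}$ to the Chevalley generators.

**(F4)** The pairing of $A$ with $H$ is nondegenerate. The transpose of $\mathrm{Fr}$ embeds $\mathcal O(G)$ centrally in $A$. With $\mathfrak m=\mathcal O(G)^+$, we have $A/A\mathfrak m=u^*$. Consequently

$$\mathrm{Fr}(h_{(1)})\otimes h_{(2)}=\mathrm{Fr}(h_{(2)})\otimes h_{(1)},$$

and this tensor equals $1\otimes h$ exactly when $h\in u$.

**(F5)** For $i\ne j$, we have $E_i^{(n)}\triangleright Y_j=F_i^{(n)}\triangleright E_j=0$ when $n\ge1$. We have $E_i^{(n)}\triangleright E_j=F_i^{(n)}\triangleright Y_j=0$ when $n\ge1-a_{ij}$, and in particular when $n\ge\ell$. These are the commutation and Serre relations in adjoint form.

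**(F6)** The standard form $\mathbf r$ is given by a quasitriangular structure $R\in u\otimes u$ of $H$.

Finite-dimensional admissible subspaces of $H$ define calculi on $A$: by (F4), their annihilators are $\rho$-stable left ideals in $A^+$. The corresponding algebras $U(L)$ are locally finite weight modules, graded by the root lattice.

By (F1) and (4), the spaces $L^{\rm sm}$ and $L^{\rm Lu}$ are admissible. By (F3), $L^{\rm sm}\subset u$. We also have

$$u^+\triangleright\mathfrak g^{\rm sm}=\mathfrak g^{\rm sm},\qquad H^+\triangleright\mathfrak g^{\rm Lu}=\mathfrak g^{\rm Lu}.\tag{6}$$

Both left sides are $H$-stable. The first contains $E_i$ and $Y_i$, because $K_i$ acts on them by $q_i^{\pm2}\ne1$. The second contains all the defining generators, because they have nonzero weight.

### 4.2. Rank one

The idea is to apply $F^{(\ell)}$ to the relation $E^\ell=0$. This is modelled on the quantum coadjoint action of De Concini and Kac [DK].

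**Proposition 8.** For $\mathfrak s=\mathfrak{sl}_2$, the map $\pi:U(L^{\rm sm})\to u$ is an isomorphism.

*Proof.* Put $\nu=q-q^{-1}$. We have $F\triangleright E=(1-K^2)/\nu$ and $E\triangleright Y=(K^2-1)/\nu$. In particular $K^2\in L^{\rm sm}$. Set $x=\iota(E)$, $y=\iota(Y)$ and $\kappa=\iota(K^2)$. Then

$$\delta x=E\otimes1+K\otimes x,\qquad\delta y=Y\otimes1+K\otimes y,\qquad\delta\kappa=K^2\otimes\kappa.$$

For $b\in U$ of weight $m$, equation (5) gives

$$xb=E\triangleright b+q^mbx,\qquad yb=Y\triangleright b+q^mby,\qquad\kappa b=q^{2m}b\kappa.\tag{7}$$

Thus $E\triangleright x^n=(1-q^{2n})x^{n+1}$, and the same formula holds for $E^n$ in $u$. By induction, $x^n=\iota(E^n)$ for $n\le\ell$. The same argument applies to $y$. Hence

$$x^\ell=y^\ell=0,\qquad xy-q^{-2}yx=(\kappa-1)/\nu.\tag{8}$$

We now prove that $\kappa^\ell=1$. Put

$$x_a=F^{(a)}\triangleright x,\qquad w_n=F^{(n)}\triangleright x^n,\qquad W=yU+Ux.$$

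Then $\kappa W\subset W$ and $w_1=x_1=(1-\kappa)/\nu$. By (7),

$$F\triangleright(y^n\kappa)=(q^{2n}-q^{-4})\,y^{n+1}\kappa.\tag{9}$$

So $x_a\in yU$ for $2\le a<\ell$.

For $2\le n\le\ell$, expand

$$w_n=\sum_{a+b=n}q^{-ab}\,x_a\,\big(K^{-a}F^{(b)}\triangleright x^{n-1}\big).$$

The term $a=n$ lies in $Ux$. The terms with $2\le a<n$ lie in $yU$. The term $a=1$ is $q^{1-n}x_1w_{n-1}$.

For the term $a=0$, use (7) and the identity

$$EF^{(n)}=F^{(n)}E+F^{(n-1)}(q^{1-n}K-q^{n-1}K^{-1})/\nu.$$

Modulo $Ux$, that term equals

$$EF^{(n)}\triangleright x^{n-1}=(1-q^{2n-2})\,w_n+\frac{q^{n-1}-q^{1-n}}{\nu}\,w_{n-1}.$$

Adding the terms gives

$$w_n\equiv\nu^{-1}q^{3-3n}\,(q^{2n-2}-\kappa)\,w_{n-1}\pmod W.$$

So $w_\ell$ is congruent to a nonzero multiple of $\prod_{t=0}^{\ell-1}(\kappa-q^{2t})=\kappa^\ell-1$. But $w_\ell=0$ by (8). Hence $z=\kappa^\ell-1$ lies in $W$, and therefore $y^{\ell-1}zx^{\ell-1}=0$.

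Apply $\delta$ to this equation, using $\delta z=1\otimes z$. Expand the first tensor factor in the basis of (F2). The coefficient of $Y^{\ell-1}E^{\ell-1}$ is $z$. Thus $z=0$.

By (7), (8) and (F2), the assignment

$$E\mapsto x,\qquad Y\mapsto y,\qquad K\mapsto\kappa^{(\ell+1)/2}$$

defines a colinear algebra map $s:u\to U$ with $\pi s=\mathrm{id}$. It is surjective by (6) and Lemma 7(iii). ∎

### 4.3. The small quantum group

Let $U=U(L^{\rm sm})$ in any rank. Let $x_i,y_i,\kappa_i$ be the images under $\iota$ of $E_i,Y_i,K_i^2$. Proposition 8, applied to $H_i$, gives $H_i$-linear and colinear algebra maps $s_i:u_i\to U$. The image of $s_i$ is the subalgebra generated by $x_i$ and $y_i$.

**Step 1: the $x_i$ and $y_i$ generate $U$.** Let $U'$ be the subalgebra they generate. The operators $E_i^{(n)},F_i^{(n)}$ send $x_i,y_i$ into $s_i(u_i)$. For $j\ne i$ they send $x_j,y_j$ into $U'$: use Lemma 7(i) if $n<\ell$, and (F5) if $n\ge\ell$. By the coproduct formulas, $U'$ is $H$-stable. So it contains $\iota(L^{\rm sm})$, and $U'=U$.

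By (5) and (F5),

$$x_iy_j-q^{-(\alpha_i,\alpha_j)}y_jx_i=\delta_{ij}\frac{\kappa_i-1}{q_i-q_i^{-1}}.$$

Also, each $\kappa_i$ commutes with weight vectors up to a scalar. Hence $U=U^<U^0U^>$, where the three subalgebras are generated by the $y_i$, the $\kappa_i$ and the $x_i$ respectively.

The $\kappa_i$ commute and satisfy $\kappa_i^\ell=1$, so $\pi$ is injective on $U^0$. Clearly $\pi(U)=u$. By (F2), it remains to prove that $\pi$ is injective on $U^>$ and on $U^<$.

Suppose $0\ne z\in U^>_\beta$ and $\pi z=0$, with $\beta=\sum n_i\alpha_i$ of minimal height. Then $\beta\ne0$. Write $K_\beta=\prod K_i^{n_i}$.

**Step 2: $z$ is $u$-invariant.** We have $\delta z=K_\beta\otimes z+t$ with $t\in\sum_{\gamma<\beta}u\otimes U^>_\gamma$. Since $(\mathrm{id}\otimes\pi)\delta z=\Delta\pi z=0$, minimality gives $t=0$.

So the nonzero element $\big(\prod s_i(K_i)^{-n_i}\big)z$ of weight $\beta$ is coinvariant, hence central. By Lemma 7(i), $q^{(\alpha_i,\beta)}=1$ for all $i$. Thus $K_\beta$ acts trivially on $U$, and (5) shows that $z$ itself is central. By Lemma 7(i), every $u_i$ acts trivially on $z$.

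**Step 3: $F_i^{(\ell)}\triangleright z=0$ for all $i$.** The subalgebra generated by $y_i$ and $U^>$ equals $\sum_{0\le a,b<\ell}y_i^a\kappa_i^bU^>$. It is stable under all $F_i^{(n)}$, by (F5) and the $H_i$-linearity of $s_i$. Therefore

$$F_i^{(\ell)}\triangleright z\in\sum_{0\le a,b<\ell}y_i^a\kappa_i^b\,U^>_{\beta-(\ell-a)\alpha_i}.$$

The map $\pi$ is injective on this space, by (F2) and the minimality of $\beta$. It kills $F_i^{(\ell)}\triangleright z$, because it is $H$-linear. This proves the claim.

By (F3), the $u$-invariants of $U$ form a locally finite $\mathfrak s$-module. Steps 2 and 3 say that $z$ is a lowest weight vector in it, of weight $\beta/\ell$. So $(\beta,\alpha_i)\le0$ for all $i$. Then $(\beta,\beta)\le0$, a contradiction.

For a minimal kernel element $z\in U^<_{-\beta}$, Step 2 is unchanged. In Step 3, use $E_i^{(\ell)}$ and the subalgebra $\sum_{a,b} U^<\kappa_i^bx_i^a$. This makes $z$ a highest weight vector of weight $-\beta/\ell$, with the same contradiction.

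Hence $\pi:U(L^{\rm sm})\to u$ is an isomorphism.

### 4.4. Lusztig's quantum group

Let $\mathfrak l$ be the space of $h\in H$ such that

$$\mathrm{Fr}(h_{(1)})\otimes h_{(2)}=1\otimes h+\xi\otimes1\quad\text{for some }\xi\in\mathfrak s.\tag{10}$$

By (F4), the map $h\mapsto\xi$ has kernel $u$, so $\mathfrak l$ is finite-dimensional. By (4) and (F4), $\mathfrak l$ is $\triangleright$-stable. By (F1), it contains the defining generators of $L^{\rm Lu}$. So $L^{\rm Lu}\subset\mathfrak l$ is finite-dimensional. For $h\in\mathfrak g^{\rm Lu}$, applying $\mathrm{id}\otimes\varepsilon$ to (10) gives $\xi=\mathrm{Fr}(h)$.

Put $U=U(L^{\rm Lu})$. Then $\pi(U)=H$ by (F1). Section 4.3 gives an $H$-linear and colinear algebra map $s:u\to U$ with $\pi s=\mathrm{id}$.

Equation (5) implies $ba=a_{(0)}(S^{-1}a_{(-1)}\triangleright b)$. Since $s(u^+)$ is $H$-stable, $J=Us(u^+)$ is an $H$-stable two-sided ideal. By Lemma 7(i), $u$ acts trivially on $\bar U=U/J$. So $H$ acts on $\bar U$ through $\mathsf U(\mathfrak s)$. The map $\mathrm{Fr}\circ\pi$ induces $\bar\pi:\bar U\to\mathsf U(\mathfrak s)$.

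Let $\bar{\mathfrak g}$ be the image of $\mathfrak g^{\rm Lu}$ in $\bar U$. By (5) and (10),

$$ab-ba=\bar\pi(a)\triangleright b\qquad(a,b\in\bar{\mathfrak g}).$$

Thus $\bar{\mathfrak g}$ is a Lie algebra, and $\bar\pi$ maps it onto $\mathfrak s$.

If $a$ lies in the kernel $\mathfrak z$ of this map, then $\bar\pi(b)\triangleright a=-\bar\pi(a)\triangleright b=0$. So $\mathfrak z$ is a trivial $\mathfrak s$-module. By complete reducibility it is also a quotient of $\bar{\mathfrak g}$, and (6) forces $\mathfrak z=0$. Since $\bar{\mathfrak g}\cong\mathfrak s$ generates $\bar U$, the map $\bar\pi$ is an isomorphism. Therefore $\ker\pi\subset J$.

Suppose $\ker\pi\ne0$. It is a comodule over the pointed coalgebra $H$, so it contains $z'\ne0$ with $\delta z'=g\otimes z'$ for a grouplike $g\in u$. Then $z=s(g^{-1})z'$ is a nonzero coinvariant, hence central, element of $J$.

Let $\Lambda\ne0$ be a left integral of $u$. Then $z\,s(\Lambda)=0$, because $z\in Us(u^+)$. Applying the coaction twice gives

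$$\Lambda_{(1)}\otimes\Lambda_{(2)}\otimes z\,s(\Lambda_{(3)})=0.$$

Now apply $h\otimes h'\otimes b\mapsto h\otimes s(Sh')b$. We get $\Lambda\otimes z=0$, a contradiction. Hence $\pi:U(L^{\rm Lu})\to H$ is an isomorphism.

### 4.5. The Hopf structures

Majid's transmutation ([M1]; [GM, Proposition 3.14]) makes $H$ a braided Hopf algebra with

$$\underline\Delta h=h_{(1)}SR^{(2)}\otimes R^{(1)}\triangleright h_{(2)},\qquad\underline Sh=R^{(2)}S(R^{(1)}\triangleright h).$$

By (F6), $u$ is a braided Hopf subalgebra. By (2), this coproduct restricts on $L$ to the Gomez–Majid coproduct. So both algebra isomorphisms preserve the coproduct on generators, and hence everywhere. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

**(a)** Let $(D,L_0)$ be $(u,L^{\rm sm})$ or $(H,L^{\rm Lu})$, so that $L_0\subset L\subset D$. Theorem 2 gives a colinear algebra map $s:D\cong U(L_0)\to U$. Put $Z=\operatorname{Sym}\big(\mathfrak g/(D^+\triangleright\mathfrak g)\big)$.

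The assignment $\iota(x)\mapsto[x]$ for $x\in\mathfrak g$ respects (1), so it defines an algebra map $\phi:U\to Z$. By (6), $\phi s=\varepsilon$. Consider the algebra map

$$\Phi=(\mathrm{id}\otimes\phi)\delta:U\to D\otimes Z.$$

It satisfies $\Phi s(h)=h\otimes1$ and $\Phi p(x)=1\otimes[x]$, with $p$ as in Lemma 7.

By Lemma 7(ii), the rules $h\otimes1\mapsto s(h)$ and $1\otimes[x]\mapsto p(x)$ define a surjective algebra map $D\otimes Z\to U$. It has $\Phi$ as a left inverse, so it is an isomorphism.

**(b)** By Theorem 1(a) and Lemma 4, it suffices to show that $\iota$ is invertible when $\Gamma$ has no inner summand.

By (3) and (F6), the subalgebra $B^u$ of $u$-invariants is central in $B$. By (F3), $H$ acts on it through $\mathsf U(\mathfrak s)$, with $\mathfrak s$ acting by derivations. Derivations of a commutative algebra kill idempotents. Since $H$ separates $A$, we conclude:

> $(*)$ Every idempotent of $B^u$ is coinvariant.

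This holds for any calculus on $A$. In our case, Lemma 5(i) now shows that $B^u$ is local.

The image of $\mathcal O(G)$ lies in $B^u$. So the image of $\mathfrak m$ is central and generates a nilpotent ideal $B\mathfrak m$. By (3) and (F4), $B'=B/B\mathfrak m$ is the dual algebra of the admissible space $L'=L\cap u$.

*The algebra $(B')^u$ is local.* Let $\bar e\in(B')^u$ be an idempotent. It is central, and it is coinvariant by $(*)$. Lift it to an idempotent $e\in B$. The space $M=eB(1-e)$ lies in $B\mathfrak m$, so $M=M\mathfrak m$, and therefore $M=0$. Likewise $(1-e)Be=0$, so $e$ is central.

The preimage $Be+B\mathfrak m$ of $B'\bar e$ is a subcomodule, and its high powers equal $Be$. By Lemma 5, $e$ is $0$ or $1$. This proves the claim.

Since $L^{\rm sm}\subset L'\subset u$, Lemma 7(ii) applies to $\iota':L'\to U(L')$ with $D=u$. The map $p$ lies in

$$1\otimes1+\big((B')^u\big)^+\otimes U(L'),$$

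so it is unipotent and hence invertible. Transposing (3) shows that $(\mathrm{id}\otimes p)\Delta=(\mathrm{id}\otimes p)\underline\Delta$ on $L'$. Thus $\iota'=(s|_{L'})*p$. The first factor has inverse $s\circ\underline S|_{L'}$. Therefore $\iota'$ is invertible.

Composing with $U(L')\to U$, we see that $\iota\in B\otimes U$ is invertible modulo the nilpotent ideal $B\mathfrak m\otimes U$. So $\iota$ is invertible. ∎

## 6. Proof of Theorem 1(c)

Let $u=u_q(\mathfrak{sl}_2)$, $A=u^*$ and $L=\mathbb C1+u\triangleright E$. This space is admissible in $u$, so it defines a calculus on $A$. As in (6), $u^+\triangleright\mathfrak g=\mathfrak g$. So the only coinvariants of $B$ are scalars, and there is no inner summand.

Put $N=u\triangleright K^2$. It is a $\triangleright$-stable left coideal, hence a subcoalgebra for $\underline\Delta$ [GM, Proposition 3.14]. The formulas for $F\triangleright E$ and $E\triangleright E^n$, together with the triangular decomposition, give $L=\mathbb C[E]+N$.

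This sum is direct. Indeed, formula (9) holds in $u$, and its coefficient vanishes at $n=\ell-2$. So $N$ is spanned by the elements $E^c\triangleright(Y^aK^2)$ with $a\le\ell-2$. The span of the basis monomials

$$Y^aK^{2b}E^c\qquad(b\ge1,\ \ a+b\le\ell-1)$$

contains these $Y^aK^2$. It is stable under $E\triangleright$, because $EY-q^{-2}YE=(K^2-1)/\nu$. Hence it contains $N$, and $N\cap\mathbb C[E]=0$.

Define $\chi\in L^*$ by $\chi(1)=1$ and $\chi(E\,\mathbb C[E]+N)=0$. We check that

$$\chi(a)\chi(b)=\chi(a_{(1)}\triangleright b)\,\chi(a_{(2)})\qquad(a,b\in L).$$

This is trivial for $a=1$. For $a\in N$, both sides vanish. For $a=E^n$ with $n\ge1$, the left side is zero and the right side is $\chi(E^n\triangleright b)$. This is also zero, because $E\triangleright L\subset E\,\mathbb C[E]+N$.

So $\chi$ extends to a character of $U$. It vanishes on the nonzero subcoalgebra $N$, so it is not convolution invertible. Therefore $U$ has no antipode. ∎
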